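\documentclass[letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dbar}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

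\title{Asymptotics for the Ablowitz-Ladik equation with summable data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the long-time behavior of the defocusing Ablowitz-Ladik equation for all data in $\ell^1$ with values in the open unit disc. No smallness and no weight is assumed. The solution obeys the same pointwise bound as a linear solution, and in particular decays like $t^{-1/3}$. It undergoes modified scattering for $|n|<2t$ and is asymptotically self-similar near $|n|=2t$, with explicit errors. The space $\ell^1$ cannot be enlarged. A continuum limit gives the $L^1\to L^\infty$ dispersive estimate for large solutions of the defocusing cubic Schr\"odinger equation on the line.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

This paper concerns the defocusing Ablowitz-Ladik equation \cite{AL}, which we write as
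\begin{equation}\label{eq:AL}
\left\{\begin{aligned}
i\partial_t u_n+u_{n+1}+u_{n-1}&=|u_n|^2(u_{n+1}+u_{n-1}),\\
u_n(0)&=u_n^*.
\end{aligned}\right.
\end{equation}
The substitution $v_n=e^{-2it}u_n$ turns it into the usual integrable discretization of the cubic Schr\"odinger equation (NLS). Since
\[
\partial_t(1-|u_n|^2)=2(1-|u_n|^2)\Im\big(\bar u_n(u_{n+1}+u_{n-1})\big),
\]
no $u_n$ can enter or leave the open unit disc. So only data with $|u_n^*|<1$ for all $n$ can disperse, and such data give global solutions. Other data may blow up \cite{HKMMP}.

The linear equation has the solution $\sum_k i^{n-k}J_{n-k}(2t)u_k^*$. For $t\ge1$ its kernel satisfies $|J_n(2t)|\lesssim E_t(n)$, where
\begin{equation}\label{eq:E}
x=x(n,t)=\frac{|n|-2t}{t^{1/3}},\qquad
E_t(n)=t^{-1/3}\begin{cases}(1-x)^{-1/4},&x\le0,\\ e^{-x},&x\ge0.\end{cases}
\end{equation}
Thus $\ell^1$ is the natural space for pointwise statements about the linear flow.

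The known nonlinear results assume more. Yamane \cite{Y1,Y2} applied the steepest descent method of Deift and Zhou \cite{DZ93} to rapidly decaying data. Chen, Fan and He \cite{CFH} treated large data with $\langle k\rangle u_k^*\in\ell^2$ when $|n|/2t$ stays away from $1$. Their errors are $O(t^{-3/4})$ inside the cone $|n|<2t$ and $O(t^{-1})$ outside it. Stewart \cite{St} used space-time resonances instead of inverse scattering and covered every $n$, assuming $\|\langle k\rangle u^*\|_{\ell^2}\le\epsilon\ll1$. In our notation, the main theorem of \cite{St} gives the bound $t^{-1/3}x^{-3/4}$ for $x\gtrsim1$, modified scattering with error $O(\epsilon t^{-1/3}|x|^{-5/18})$ for $-x\gtrsim1$, and self-similar behavior with error $O(\epsilon t^{-2/5})$ for $|x|\lesssim1$. For the focusing equation with the same weight, Chen, Fan and Wang \cite{CFW} obtained Painlev\'e asymptotics with error $O(t^{-1/2})$.

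For NLS, the pointwise theory likewise uses weights, either $\langle y\rangle$ as in \cite{DZ03,DMM} or $\langle y\rangle^\gamma$ with $\gamma>1/2$ as in \cite{CP}. Recently X.~Chen \cite{Ch} proved asymptotics in the $L^2$ norm for all $L^2$ data. The same paper shows that the classical logarithmic phase correction can fail even for smooth data in $L^1$.

\subsection{Main result}

We first define the scattering data of $u^*$. For $S\subset\bbZ$ and $s\in\bbT=\bbR/2\pi\bbZ$, let
\[
G_k(s)=\frac{1}{\sqrt{1-|u_k^*|^2}}\begin{pmatrix}1&u_k^*e^{iks}\\ \overline{u_k^*}e^{-iks}&1\end{pmatrix},\qquad
T_S=\prod_{k\in S}G_k=\begin{pmatrix}\bar a_S&b_S\\ \bar b_S&a_S\end{pmatrix},
\]
with $k$ increasing from left to right, and let $\nu_S=\frac1\pi\log|a_S|$. We omit $S$ when $S=\bbZ$. The reflection coefficient is $r=b/\bar a$, so that $\nu=-\frac1{2\pi}\log(1-|r|^2)$.

For $x\le-1$, the phase $\theta(\xi)=2t\cos\xi-n\xi$ has two stationary points $s_\pm$. We write
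\[
s_\pm=-\frac\pi2\pm\arccos\frac n{2t},\qquad \rho=\sqrt{1-\frac{n^2}{4t^2}},\qquad
\lambda=(4t^2-n^2)^{-1/4}\sim t^{-1/3}|x|^{-1/4},
\]
and define
\begin{align}
U_n(t)&=\lambda\sum_\pm\beta_\pm\big(r(s_\pm)\big)\,e^{i\theta(s_\pm)+i\Phi_\pm},\notag\\
\Phi_\pm&=\int_\bbT\frac{\sin(s-s_\pm)}{\cosh\lambda-\cos(s-s_\pm)}\,\nu_{[n+2t\sin s,\,\infty)}(s)\,\dd s.\label{eq:Phi}
\end{align}
Here $\beta_\pm(0)=0$, and for $0<|\alpha|<1$ and $\nu=-\frac1{2\pi}\log(1-|\alpha|^2)$,
\[
\beta_\pm(\alpha)=\sqrt\nu\,\frac{\alpha}{|\alpha|}\exp\Big(\mp\frac{i\pi}4\pm i\arg\Gamma(1+i\nu)\Big).
\]
We put $U_n(t)=0$ for $x>-1$.

For $0\le\alpha\le1$, let $q_\alpha$ be the real solution of the Painlev\'e II equation $q''=xq+2q^3$ with $q_\alpha\sim\alpha\Ai$ at $+\infty$. It exists on all of $\bbR$ and depends continuously on $\alpha$. As $x\to-\infty$ it tends to $0$ if $\alpha<1$, whereas $q_1(x)\sim\sqrt{-x/2}$; see \cite{HM,DZ95}. For complex $\alpha$, put $q_\alpha=\frac{\alpha}{|\alpha|}q_{|\alpha|}$. Then $S=t^{-1/3}q_\alpha(t^{-1/3}y)$ is a self-similar solution of the complex mKdV equation $\partial_tS+\frac13\partial_y^3S=2|S|^2\partial_yS$. The relevant values of $\alpha$ are
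\[
\alpha_+=(b/\bar a)(-\pi/2),\qquad \alpha_-=(b/a)(\pi/2).
\]

Finally, the errors will involve $\kappa=\|u^*\|_{\ell^1}$ and
\[
\omega_0(\lambda)=\sum_k|u_k^*|\min(1,\lambda|k|),\qquad
\omega(\lambda)=\int_1^\infty\omega_0(\lambda\sigma)\frac{\dd\sigma}{\sigma^2}.
\]
We have $\omega_0\le\omega\le\kappa$, and $\omega(\lambda)\to0$ as $\lambda\to0$ for every $u^*\in\ell^1$.

\begin{thm}\label{thm:main}
Let $u^*\in\ell^1(\bbZ)$ with $|u_k^*|<1$ for all $k$, and let $A\ge\sum_k\artanh|u_k^*|$. For $t\ge1$, the solution of \eqref{eq:AL} has the following properties, with constants depending only on $A$.

For every $n\in\bbZ$,
\begin{equation}\label{eq:main1}
|u_n(t)|\lesssim\sum_k|u_k^*|\,E_t(n-k).
\end{equation}

If $x\le-1$, there is modified scattering:
\begin{equation}\label{eq:main2}
|u_n(t)-U_n(t)|\lesssim\lambda\,\omega(\lambda)+\kappa t\lambda^4+\sum_{|k|>1/\lambda}|u_k^*|\,E_t(n-k).
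\end{equation}

If $|x|\le X$ and $\pm n\ge0$, the solution is approximately self-similar:
\begin{equation}\label{eq:main3}
\big|u_n(t)-i^{|n|}t^{-1/3}q_{\alpha_\pm}(x)\big|\lesssim_X t^{-1/3}\omega(t^{-1/3})+\kappa t^{-2/3}.
\end{equation}
\end{thm}

With no further hypothesis, this determines the leading behavior both in $\ell^\infty$ and in $\ell^2$.

\begin{cor}\label{cor:l1}
In the setting of Theorem \ref{thm:main}, $\|u(t)\|_{\ell^\infty}\lesssim t^{-1/3}\|u^*\|_{\ell^1}$. As $t\to\infty$,
\[
\sup_{\pm n\ge0}\big|u_n(t)-i^{|n|}t^{-1/3}q_{\alpha_\pm}(x)\big|=o(t^{-1/3}),\qquad \|u(t)-U(t)\|_{\ell^2}\to0.
\]
\end{cor}

A weight gives rates, and reduces \eqref{eq:Phi} to a phase of Zakharov-Manakov type \cite{ZM}.

\begin{cor}\label{cor:weight}
Suppose in addition that $B=\|\langle k\rangle^\gamma u^*\|_{\ell^2}<\infty$, where $\frac12<\gamma<\frac32$. Then, with constants depending on $A$, $\gamma$ and $X$,
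\begin{align*}
|u_n(t)|&\lesssim B\big(t^{-1/3}e^{-x/2}+t^{-\frac16-\frac\gamma3}x^{\frac14-\gamma}\big),&&x\ge1,\\
|u_n(t)-U_n(t)|&\lesssim B\big(t^{-\frac16-\frac\gamma3}|x|^{-\frac18-\frac\gamma4}+t^{-1/3}|x|^{-1}\big),&&x\le-1,\\
\big|u_n(t)-i^{|n|}t^{-1/3}q_{\alpha_\pm}(x)\big|&\lesssim Bt^{-\frac16-\frac\gamma3},&&|x|\le X,\ \pm n\ge0.
\end{align*}
The second bound remains true if $\Phi_\pm$ is replaced by
\begin{equation}\label{eq:ZM}
\mp\nu(s_\pm)\log(8t\rho^3)+\int_{s_-}^{s_+}\cot\frac{s-s_\pm}{2}\,\big(\nu(s)-\nu(s_\pm)\big)\,\dd s.
\end{equation}
\end{cor}

The case $\gamma=1$ already removes the smallness assumption of \cite{St} and improves all three of its estimates. For instance, $t^{-2/5}$ becomes $t^{-1/2}$, which is optimal by Remark \ref{rmk:sharp}. (The data in \cite{St} are given at $t=1$, which does not affect the comparison.) When $|x|\gtrsim t^{2/3}$, this case recovers the rates of \cite{CFH}.

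The hypothesis $u^*\in\ell^1$ is the best possible.

\begin{thm}\label{thm:sharp}
Let $\cX$ be a Banach space of sequences, continuously embedded in $\ell^\infty$, whose norm depends only on the moduli of the entries and in which finitely supported sequences are dense. If $\cX\not\subset\ell^1$, then
\[
\sup_{t\ge1}t^{1/3}\|u(t)\|_{\ell^\infty}=\infty
\]
for a residual set of data in $\{u^*\in\cX:\|u^*\|_{\ell^\infty}<1\}$.
\end{thm}

In particular, $t^{-1/3}$ decay fails for arbitrarily small data in $\ell^p$, $1<p<\infty$, and in the weighted space with $\gamma=1/2$. We do not study whether the convergence in $\ell^2$ in Corollary \ref{cor:l1} extends to all $\ell^2$ data, in analogy with \cite{Ch}.

Since the constant in \eqref{eq:main1} depends only on $A$, the estimate survives the continuum limit.

\begin{cor}\label{cor:NLS}
Let $\psi$ solve $i\partial_t\psi+\partial_y^2\psi=2|\psi|^2\psi$ with data $\psi_0\in L^1(\bbR)\cap L^2(\bbR)$. Then
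\[
\|\psi(t)\|_{L^\infty}\le C(\|\psi_0\|_{L^1})\,|t|^{-1/2}\|\psi_0\|_{L^1}\qquad(t\ne0).
\]
\end{cor}

Estimates of this form are known for the mass-critical NLS \cite{FKVZ}. We do not know of an earlier proof for the cubic equation on the line.

\subsection{Idea of the proof}

The value $u_n(t)$ is determined by a Riemann-Hilbert problem on $\bbT$ with oscillatory coefficient $re^{i\theta}$. The usual methods deform this problem using some smoothness of $r$. For $\ell^1$ data, $r$ has no quantitative modulus of continuity, so we work with the individual factors $G_k$ instead.

\subsubsection{Step 1: Stability}
Any bounded matrix function with the correct jump determines $u_n(t)$ up to an error controlled by its $\dbar$ derivative. Non-analytic approximate solutions come from the $\dbar$ method of \cite{DMM}. Large data are handled by the positivity of the jump matrix, as in \cite{Zhou,DZ03}.

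\subsubsection{Step 2: One contour for each site}
Cutting the initial data into a left and a right part gives an explicit matrix with the correct jump, wherever the cut is placed. The main new idea is to let the cut depend on the spectral parameter. At frequency $s$ we cut at $n+2t\sin s$, the point from which a linear wave of that frequency reaches $n$ at time $t$. Away from $\bbT$ we widen the cut into a gap. The resulting matrix is analytic except on a few segments for each site $k$, and these contribute $O(|u_k^*|E_t(n-k))$ to the error. This proves \eqref{eq:main1}. The moving cut also accounts for the form of \eqref{eq:Phi}.

\subsubsection{Step 3: The leading term}
To obtain \eqref{eq:main2} and \eqref{eq:main3}, we merge the contours of the central sites into one. We then cancel the jump across it with the parabolic cylinder and Painlev\'e model problems used in \cite{DZ93}. The remaining sites produce a small error and a change of phase.

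\subsection{Organization of the paper}

Section \ref{sec:prelim} recalls the scattering theory, and Section \ref{sec:stab} proves the stability estimate. We prove \eqref{eq:main1} in Section \ref{sec:disp} and the rest of Theorem \ref{thm:main} in Section \ref{sec:asymp}. The corollaries and Theorem \ref{thm:sharp} are derived in Section \ref{sec:conseq}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notation}

We write $\xi=s+i\eta$ for points of the cylinder $\cC=\bbC/2\pi\bbZ$, and $\cC_\pm=\{\pm\eta>0\}$. Boundary values on $\bbT$ of a matrix function $N$ are denoted by $N_\pm$. We set $f^\sharp(\xi)=\overline{f(\bar\xi)}$ and $\Theta=e^{i\theta}$. The Pauli matrices are $\sigma_1$ and $\sigma_3$, and $D^{\sigma_3}=\diag(D,D^{-1})$. To \emph{extend $N$ by reflection} from $\eta>0$ means to put $N(\bar\xi)=\sigma_1\overline{N(\xi)}\sigma_1$.

Implicit constants may depend on $A$, and on $X$ and $\gamma$ where these appear. The constant $c>0$ may decrease from line to line. For $S\subset\bbZ$ we put $\kappa_S=\sum_{k\in S}|u_k^*|$. Note that $\kappa\le A$.

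Equation \eqref{eq:AL} is a locally Lipschitz ODE on $\ell^1$ and on $\ell^\infty$. Since $|u_n|<1$, both norms grow at most like $e^{2|t|}$, and the flow is global and continuous. For fixed $n$ and $t$, every quantity in Theorem \ref{thm:main} converges when $u^*$ is approximated by its truncations; for the scattering data this follows from Lemma \ref{lem:T}. \emph{In proving Theorem \ref{thm:main} we therefore assume that $u^*$ has finite support.}

\subsection{Transfer matrices}

The facts in the rest of this section are standard; see \cite{AL,TT}. We include proofs to fix the conventions.

\begin{lemma}\label{lem:T}
Let $S,S'\subset\bbZ$ and $m\in\bbR$.
\begin{enumerate}
\item[(a)] The function $a_S$ extends analytically to $\cC_+$. There $1\le|a_S|\le\cosh A$ and $|a_S-a_{S'}|\lesssim\kappa_{S\triangle S'}$. Moreover $a_S(i\infty)=\prod_{k\in S}(1-|u_k^*|^2)^{-1/2}$.
\item[(b)] If $S,S'\subset[m,\infty)$, then $b_S$ extends analytically to $\cC_+$, and
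\[
\Big|\frac{b_S}{a_S}\Big|\le e^{-m\eta}\tanh A,\qquad
\Big|\frac{b_S}{a_S}-\frac{b_{S'}}{a_{S'}}\Big|\lesssim e^{-m\eta}\kappa_{S\triangle S'}.
\]
If $\min S=0$, then $(b_S/a_S)(i\infty)=u_0^*$.
\item[(c)] If $S,S'\subset(-\infty,m]$, the same two bounds hold with $b^\sharp$ in place of $b$ and $e^{m\eta}$ in place of $e^{-m\eta}$.
\item[(d)] On $\bbT$, $|T_S(s)-T_S(s')|\lesssim\sum_{k\in S}|u_k^*|\min(1,|k||s-s'|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\bbT$, the operator norm of $G_k$ is $\exp(\artanh|u_k^*|)$. Hence $|a_S|+|b_S|\le e^A$, while $|a_S|^2-|b_S|^2=1$. Telescoping gives (d) and $|T_S-T_{S'}|\lesssim\kappa_{S\triangle S'}$. So all the inequalities hold on $\bbT$.

If $S$ is finite and $k<\min S$, then
\begin{equation}\label{eq:rec}
a_{S\cup\{k\}}=\frac{a_S+\overline{u_k^*}e^{-ik\xi}b_S}{\sqrt{1-|u_k^*|^2}},\qquad
b_{S\cup\{k\}}=\frac{b_S+u_k^*e^{ik\xi}a_S}{\sqrt{1-|u_k^*|^2}}.
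\end{equation}
By induction, $a_S$ has frequencies in $[0,\max S-\min S]$ and $b_S$ has frequencies in $[\min S,\max S]$. Also by induction, $a_S$ has no zeros in $\cC_+$, because $|e^{-ik\xi}b_S/a_S|\le1$ there by the maximum principle. The values at $i\infty$ can be read from \eqref{eq:rec}, and the inequalities in $\cC_+$ follow from the maximum principle. Infinite sets are handled by passing to the limit.
\end{proof}

\subsection{The Riemann-Hilbert problem}

Cut $\bbZ$ into a left half-line $L$ and a right half-line $R$; we allow either to be empty. Since $T=T_LT_R$, we have $a=a_La_R+\bar b_Lb_R$ on $\bbT$. Define
\begin{equation}\label{eq:cut}
M^{L,R}_+=\begin{pmatrix}a_L/a&\Theta b_R\\-\Theta^{-1}\bar b_L/a&a_R\end{pmatrix},\qquad
M^{L,R}_-=\sigma_1\overline{M^{L,R}_+}\sigma_1.
\end{equation}
These matrices have determinant $1$, and \emph{for every cut}
\begin{equation}\label{eq:jump}
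M^{L,R}_+=M^{L,R}_-V,\qquad
V=\begin{pmatrix}1-|r|^2&r\Theta\\-\bar r\Theta^{-1}&1\end{pmatrix}.
\end{equation}
To check this we may take $\Theta=1$, since the general case follows by a diagonal unitary conjugation. Let $\mathbf f_1,\mathbf f_2$ be the columns of $T_R$, and $\mathbf g_1,\mathbf g_2$ those of $T_L^{-1}$. Then $M_+^{L,R}=(\mathbf g_1/a,\mathbf f_2)$ and $M_-^{L,R}=(\mathbf f_1,\mathbf g_2/\bar a)$. The identity $T_L^{-1}=T_RT^{-1}$ says that $\mathbf g_1/a=\mathbf f_1-\bar r\mathbf f_2$ and $\mathbf g_2/\bar a=\mathbf f_2-r\mathbf f_1$. These two relations give \eqref{eq:jump}.

Now form the matrices $G_k$ from $u(t)$. A direct computation shows that \eqref{eq:AL} implies $\partial_tG_k=\Lambda_kG_k-G_k\Lambda_{k+1}$, where
\[
\Lambda_k=i\cos s\,\sigma_3+i\begin{pmatrix}-\Re(u_{k-1}\bar u_k)&u_{k-1}e^{iks}-u_ke^{i(k-1)s}\\ \bar u_ke^{-i(k-1)s}-\bar u_{k-1}e^{-iks}&\Re(u_{k-1}\bar u_k)\end{pmatrix}.
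\]
Hence $a$ is conserved and $b$ is multiplied by $e^{2it\cos s}$. The sequence $(u_{n+k}(t))_{k\in\bbZ}$ therefore has scattering data $(a,\Theta b)$.

Apply \eqref{eq:cut} to this sequence, with $R=[0,\infty)$ and without the factors $\Theta^{\pm1}$. By Lemma \ref{lem:T}, we obtain a function $M$ that is analytic in $\cC_\pm$ and continuous up to $\bbT$ from each side. It satisfies $\det M=1$ and $M_+=M_-V$, and
\[
M(i\infty)=\begin{pmatrix}a_0^{-1}&a_0u_n(t)\\0&a_0\end{pmatrix},\qquad
M(-i\infty)=\begin{pmatrix}a_0&0\\a_0\overline{u_n(t)}&a_0^{-1}\end{pmatrix},
\]
with $1\le a_0\le a(i\infty)\le\cosh A$. Thus $|M(\pm i\infty)|\lesssim1$, and
\begin{equation}\label{eq:recon}
u_n(t)=\big[M(-i\infty)^{-1}M(i\infty)\big]_{12}.
\end{equation}

\section{Reduction to an approximate solution}\label{sec:stab}

Call a bounded matrix function $N$ on $\cC\setminus\bbT$ \emph{admissible} if it has the following two properties.
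\begin{itemize}
\item It has boundary values almost everywhere on $\bbT$, and $N_+=N_-V$.
\item In $\cC\setminus\bbT$, the distribution $\dbar N$ is a measure with bounded support. This measure is dominated by a multiple of area plus arclength on finitely many non-horizontal segments.
\end{itemize}
Such a function has limits at $\pm i\infty$. A jump $[N]$ across a segment contributes $\frac12|[N]|\,|\dd\xi|$ to $|\dbar N|$.

We say that a positive measure $\mu$ has \emph{size} $\ell\in(0,1]$ if
\[
\int\dd\mu\lesssim\ell,\qquad\int|\eta|^{-1/2}\,\dd\mu\lesssim\ell^{1/2}.
\]

\begin{prop}\label{prop:stab}
Let $N$ be admissible, with $|N|+|N(-i\infty)^{-1}|\lesssim1$. Suppose that $|\dbar N|\lesssim\sum_jc_j\mu_j$, where $\mu_j$ has size $\ell_j$, $c_j\ge0$ and $\sum_jc_j\lesssim1$. Then
\[
\Big|u_n(t)-\big[N(-i\infty)^{-1}N(i\infty)\big]_{12}\Big|\lesssim\sum_jc_j\ell_j.
\]
\end{prop}

\begin{proof}
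Put $\mu=\dbar N$, $\cI_0=\int\dd|\mu|$ and $\cI_1=\int(1+|\eta|^{-1/2})\,\dd|\mu|$. By Cauchy-Schwarz, $\cI_0+\cI_1^2\lesssim\sum_jc_j\ell_j$.

The Cauchy transform
\[
Z(\xi)=\frac i\pi\int\frac{\dd\mu(\xi')}{e^{i(\xi-\xi')}-1}
\]
satisfies $\dbar Z=\mu$ and $Z(-i\infty)=0$. On the circle at height $\eta$, its kernel has $L^2$ norm $O(1+|\eta-\eta'|^{-1/2})$. Hence $\|Z\|_{L^2(\bbT)}\lesssim\cI_1$. The projection of $|\mu|$ to the $\eta$ axis has bounded density, so $\eta\mapsto Z(\cdot+i\eta)$ is bounded and continuous with values in $L^2(\bbT)$.

Let $C_\infty=N(-i\infty)M(-i\infty)^{-1}$ and $W=N-Z-C_\infty M$. Then $W$ lies in the Hardy space $H^2$ of each half-cylinder, $W(-i\infty)=0$, and
\[
W_+=W_-V+Z(V-I).
\]
The frequencies of $W_+$ are nonnegative and those of $W_-$ are negative, so $\int_\bbT W_+W_-^\dagger\,\dd s=0$. On the other hand,
\[
\tfrac12(V+V^\dagger)=\diag(1-|r|^2,1)\ge(\cosh A)^{-2}I.
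\]
Taking the real part of the trace gives $\|W_-\|_{L^2}^2\lesssim\|Z\|_{L^2}\|W_-\|_{L^2}$. Therefore $\|W_\pm\|_{L^2}\lesssim\cI_1$.

It follows that $M_\pm=C_\infty^{-1}(N_\pm-Z-W_\pm)$ is the sum of a function that is $O(1)$ in $L^\infty$ and a function that is $O(\cI_1)$ in $L^2$. By the Poisson formula and $\det M=1$,
\[
|M(\xi)^{-1}|=|M(\xi)|\lesssim1+\cI_1(1+|\eta|^{-1/2}).
\]
The function $NM^{-1}$ has no jump across $\bbT$, and its $\dbar$ derivative is $\mu M^{-1}$. Integrating over the cylinder gives
\[
\big|N(i\infty)M(i\infty)^{-1}-N(-i\infty)M(-i\infty)^{-1}\big|\lesssim\int|M^{-1}|\,\dd|\mu|\lesssim\cI_0+\cI_1^2.
\]
Multiply by $N(-i\infty)^{-1}$ on the left and by $M(i\infty)$ on the right, and use \eqref{eq:recon}.
\end{proof}

\section{The dispersive estimate}\label{sec:disp}

\subsection{The contours}

Let $d=d(s)\in[0,\pi]$ be the distance in $\bbT$ from $s$ to $\pi/2$, so that $\sin s=\cos d$. For $\eta\ge0$ we have
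\[
|\Theta(\xi)|=e^{\eta y(\xi)},\qquad y(\xi)=n+2t\cos d\,\frac{\sinh\eta}{\eta}.
\]
Extend the cosine from $[0,\pi]$ to a decreasing bijection $\phi$ of $\bbR$ by setting $\phi(\sigma)=\cosh\sigma$ for $\sigma<0$ and $\phi(\sigma)=-\cosh(\sigma-\pi)$ for $\sigma>\pi$. The two ends of the gap will be
\[
y^\pm(\xi)=n+2t\,\phi(d\mp2\eta).
\]
On $\bbT$ we have $y^+=y^-=y=n+2t\sin s$.

For $m\in\bbR$, define $d_m$ by $n+2t\phi(d_m)=m$. The level set
\[
\Sigma_m^\pm=\{\xi\in\cC_+:y^\pm(\xi)=m\}=\{\xi\in\cC_+:d=d_m\pm2\eta\}
\]
consists of at most two bounded segments, with slopes $\frac12$ and $-\frac12$. We put $\Sigma_m=\Sigma_m^+\cup\Sigma_m^-$ and
\[
g=g(d,\eta)=t(\eta\sin d+\sinh^2\eta).
\]

\begin{lemma}\label{lem:geom}
For $\eta\ge0$,
\begin{equation}\label{eq:gap}
\pm(y^\pm-y)\ge\tfrac45\,t\,|\phi(d\mp2\eta)-\phi(d)|\gtrsim g(d,\eta).
\end{equation}
For any fixed $c>0$ and all $k\in\bbZ$, the measure $e^{-c\eta g}|\dd\xi|$ on $\Sigma_k$ has size $E_t(n-k)$.
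\end{lemma}

\begin{proof}
Since $\phi(\pi-\sigma)=-\phi(\sigma)$, it suffices to prove \eqref{eq:gap} with the upper sign. The first inequality is equivalent to
\[
\cos d\,\Big(\frac{\sinh\eta}\eta-1\Big)\le\frac35\big(\phi(d-2\eta)-\phi(d)\big).
\]
This is trivial if $d\ge\pi/2$. If $\eta\le d\le\pi/2$, then $\phi(d-2\eta)-\phi(d)\ge1-\cos\eta\ge\eta^2/3$, while $\sinh\eta/\eta-1\le\eta^2/5$. If $d<\eta$, then $\phi(d-2\eta)-\phi(d)\ge\cosh\eta-1\ge3(\sinh\eta/\eta-1)$.

For $\eta\le2\pi$, the second inequality follows by integrating $|\phi'(\sigma)|\gtrsim\dist(\sigma,\{0,\pi\})$. For $\eta\ge2\pi$, it follows from $\phi(d-2\eta)-\phi(d)\ge\cosh(2\eta-\pi)-1$.

Now put $x'=x(n-k,t)$. On each segment, $|\dd\xi|=\sqrt5\,\dd\eta$. If $x'\le0$, then $d_k\in[0,\pi]$, and on $\Sigma_k$ we have $g\gtrsim t\eta(\sin d_k+\eta)$. So the measure has size $\min\big((t\sin d_k)^{-1/2},t^{-1/3}\big)$. This is $O(E_t(n-k))$, since $2t\sin d_k=\sqrt{4t^2-(n-k)^2}\gtrsim t^{2/3}|x'|^{1/2}$.

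If $x'>0$, let $2\eta_0=\dist(d_k,[0,\pi])$. Then $\sinh^2\eta_0=x'/(4t^{2/3})$, and $\eta\ge\eta_0$ on $\Sigma_k$. Since $\arsinh$ is concave and $t\ge1$,
\[
\eta g\ge\tfrac12t\eta^3+\tfrac12t\eta_0\sinh^2\eta_0\ge\tfrac12t\eta^3+\tfrac{x'}8\arsinh\tfrac{\sqrt{x'}}2.
\]
Hence $e^{-c\eta g}\lesssim e^{-x'}e^{-ct\eta^3/2}$, which gives the claim.
\end{proof}

\subsection{The approximate solution}\label{sec:N}

Let $p:\bbZ\to\bbR$ be nondecreasing. We think of $p(k)$ as the position assigned to the site $k$. For $\eta\ge0$, put
\[
L(\xi)=\{k:p(k)<y^-(\xi)\},\qquad R(\xi)=\{k:p(k)\ge y^+(\xi)\}.
\]
Then $L$ lies to the left of $R$, and on $\bbT$ the two sets form a cut of $\bbZ$. In $\cC_+$ define
\begin{gather}
P=\Theta^{-1}\frac{b_L^\sharp}{a_L},\qquad Q=\Theta\frac{b_R}{a_R},\qquad
F=\begin{pmatrix}\dfrac1{1+PQ}&a_R^2Q\\[2ex]-\dfrac{P}{a_R^2(1+PQ)}&1\end{pmatrix},\notag\\
D(\xi)=\exp\Big(\frac i2\int_\bbT\cot\frac{s'-\xi}2\,\nu_{R(s')}(s')\,\dd s'\Big),\qquad N=D^{\sigma_3}F.\label{eq:N}
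\end{gather}
Extend $N$ by reflection.

By Lemma \ref{lem:T}, $|PQ|\le\tanh^2A<1$. Clearly $\det F=1$. The function $D$ is analytic in $\cC_+$, and $\log|D|$ is the Poisson integral of $-\log|a_{R(s)}(s)|$. In particular,
\[
(\cosh A)^{-1}\le|D|\le1,\qquad|D_+a_R|=1\ \text{ a.e. on }\bbT.
\]
No regularity of $\nu_{R(s)}(s)$ is needed for this.

On $\bbT$ we have $a=a_La_R(1+PQ)$, and so $N_+=(D_+a_R)^{\sigma_3}M_+^{L,R}$. Because $D_+a_R$ is unimodular, reflection gives $N_-=(D_+a_R)^{\sigma_3}M_-^{L,R}$. Thus $N_+=N_-V$ by \eqref{eq:jump}.

In $\cC_+$, the function $N$ is analytic except on the contours $\Sigma_{p(k)}$ with $u_k^*\ne0$. For large $\eta$, the sets $L$ and $R$ miss the support of $u^*$, so $F=I$. Hence $N$ is admissible as soon as $P$ and $Q$ are bounded, and
\begin{equation}\label{eq:Ninf}
N(\pm i\infty)=D(i\infty)^{\pm\sigma_3},\qquad D(i\infty)>0.
\end{equation}

Suppose that $F$ and $F'$ are formed at the same point from $(L,R)$ and $(L',R')$, and that $P,Q,P',Q'$ are all $O(1)$. Then
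\begin{equation}\label{eq:Lip}
|F-F'|\lesssim|P-P'|+|Q-Q'|+\kappa_{R\triangle R'}(|P|+|Q|).
\end{equation}

\subsection{Proof of the pointwise bound}\label{sec:pf1}

Take $p(k)=k$. By Lemma \ref{lem:T} and \eqref{eq:gap},
\[
|Q|\le e^{-\eta(y^+-y)}\le e^{-c\eta g},\qquad|P|\le e^{-\eta(y-y^-)}\le e^{-c\eta g}.
\]
So $N$ is admissible and $|N|\lesssim1$.

Across $\Sigma_k^+$, the set $R$ changes by the single site $k=y^+$, and it is contained in $[k,\infty)$ on both sides. By Lemma \ref{lem:T}(b), the jump of $Q$ is $O(|u_k^*|e^{-\eta(y^+-y)})$. Likewise, across $\Sigma_k^-$ the jump of $P$ is $O(|u_k^*|e^{-\eta(y-y^-)})$. Now \eqref{eq:Lip} gives
\[
|[N]|\lesssim|u_k^*|\,e^{-c\eta g}\quad\text{on }\Sigma_k,
\]
and the same bound holds on the reflected contour. By \eqref{eq:Ninf}, the matrix $N(-i\infty)^{-1}N(i\infty)$ is diagonal. Proposition \ref{prop:stab} and Lemma \ref{lem:geom} therefore give \eqref{eq:main1}.

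\section{The stationary phase estimate}\label{sec:asymp}

\subsection{The model problems}

Let $|\alpha|\le\tanh A$ and $\nu=-\frac1{2\pi}\log(1-|\alpha|^2)$. Consider the sectors $\Omega_\pm=\{\zeta:0<2\Im\zeta<\pm\Re\zeta\}$. We use three models, labeled $j=+,-,0$, with the following data. Powers are principal, and $|x|\le X$ when $j=0$.
\[
\begin{array}{c|cccc}
j&\vartheta(\zeta)&\delta(\zeta)&\Omega_R&\Omega_L\\ \hline
\pm&\mp\zeta^2/2&(\pm\zeta)^{\pm i\nu}&\Omega_\mp&\Omega_\pm\\
0&-\zeta^3/3-x\zeta&1&\emptyset&\Omega_+\cup\Omega_-
\end{array}
\]
In the upper half-plane, let
\[
F_j=\begin{pmatrix}1&\frac{\alpha e^{i\vartheta}}{1-|\alpha|^2}\\0&1\end{pmatrix}\ \text{in }\Omega_R,\qquad
F_j=\begin{pmatrix}1&0\\-\bar\alpha e^{-i\vartheta}&1\end{pmatrix}\ \text{in }\Omega_L,
\]
and $F_j=I$ elsewhere. Let $N_j=\delta^{\sigma_3}F_j$, extended by reflection. On the four rays $2|\Im\zeta|=|\Re\zeta|$, we have $F_j=I+O(|\alpha|e^{-c|\zeta|^2})$ from either side.

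We quote the following classical result. See \cite{DZ93,DMM} for the parabolic cylinder problem $j=\pm$, and \cite{DZ93,DZ95,FIKN} for the Painlev\'e II problem $j=0$.

\begin{lemma}\label{lem:model}
There is a matrix function $H_j$, analytic off the four rays and with one-sided limits on them, such that $H_jN_j$ has no jump across the rays. Uniformly in $\alpha$ and $x$,
\[
|H_j|\lesssim1,\qquad H_j=I+\frac{H_{j,1}}{\zeta}+O\big(|\alpha||\zeta|^{-2}\big)\quad(|\zeta|\ge1),\qquad|H_{j,1}|\lesssim|\alpha|.
\]
Moreover, $-i[H_{\pm,1}]_{12}=\beta_\pm(\alpha)$ and $-i[H_{0,1}]_{12}=q_\alpha(x)$.
\end{lemma}

For comparison with the references, note that $H_jN_j$ has the jump \eqref{eq:jump} on $\bbR$, with $r\Theta$ replaced by $\alpha e^{i\vartheta}$. For $j=+$ this is the usual problem with reflection coefficient $-\bar\alpha$. The case $j=-$ follows from the symmetry $H_-(\zeta;\alpha)=\overline{H_+(-\bar\zeta;\bar\alpha)}$. For $j=0$, the usual spectral variable is $\zeta/2$.

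The references use other angles for the rays. Rotating a ray only multiplies $H_j$, in the sector swept out, by a matrix $I+O(|\alpha|e^{-c|\zeta|^2})$. The factors $|\alpha|$ in the bounds come from the Neumann series when $\alpha$ is small. In all three cases, $-i[H_{j,1}]_{12}=\frac\alpha{2\pi}\int_\bbR e^{i\vartheta}\dd\zeta$ to first order in $\alpha$, which fixes the normalization.

\subsection{Merging the central sites}

We prove \eqref{eq:main2} and \eqref{eq:main3} together, using the following parameters.
\begin{itemize}
\item In the \emph{oscillatory case} $x\le-1$, the numbers $\lambda$ and $\rho$ are as in the introduction. We take $K=1/\lambda$ and $k_0=0$, and the \emph{centers} are $s_+$ and $s_-$. Note that $2t\rho\lambda^2=1$.
\item In the \emph{self-similar case} $|x|\le X$, $n\ge0$, we set $\lambda=t^{-1/3}$ and $\rho=1$. We take $K=(X+1)/\lambda$ and $k_0=n-2t$, and the only center is $s_0=-\pi/2$.
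\end{itemize}
The self-similar case with $n<0$ follows by symmetry. Indeed, \eqref{eq:AL} is invariant under $n\mapsto-n$. This replaces $T(s)$ by $\sigma_1T(-s)^{\mathsf T}\sigma_1$, and hence $r(s)$ by $(b/a)(-s)$.

We may assume that $\lambda/\rho$ is smaller than a fixed constant. Otherwise $|x|\lesssim1$ in the first case and $t\lesssim1$ in the second. Then \eqref{eq:main1} bounds the left sides of \eqref{eq:main2} and \eqref{eq:main3} by $O(\kappa t^{-1/3})$, which is enough. Put
\[
\varepsilon=\omega(\lambda)+\kappa\lambda/\rho,\qquad w=e^{-c(\eta/\lambda)^2}.
\]
In both cases, the claim is that the error is
\begin{equation}\label{eq:goal}
O\Big(\lambda\varepsilon+\sum_{|k|>K}|u_k^*|E_t(n-k)\Big).
\end{equation}

Call $\cK=\{|k|\le K\}$ the \emph{core}, and let $\tau=\sum_{|k|>K}|u_k^*|\le\omega_0(\lambda)$. Define $N$ by \eqref{eq:N}, with
\[
p(k)=k_0\quad\text{for }k\in\cK,\qquad p(k)=k\quad\text{otherwise}.
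\]
This function is nondecreasing, because $|k_0|\le K$. Write $\Sigma=\Sigma_{k_0}$ and $d_*=d_{k_0}$. Then $\sin d_*=\rho$ in the oscillatory case and $d_*=\pi$ in the self-similar case.

The contour $\Sigma$ consists of two segments issuing from each center. The discs $|\xi-s_j|<\rho$ are disjoint. In such a disc we use the variable $\zeta=(\xi-s_j)/\lambda$. There $\Sigma$ coincides with the rays of model $j$, and the regions where $\cK\subset R$ and $\cK\subset L$ correspond to $\Omega_R$ and $\Omega_L$.

If $y^+\le k_0$, then $d\ge d_*+2\eta$. By \eqref{eq:gap},
\[
k_0-y\ge\tfrac45t\big(\phi(d_*)-\phi(d)\big)\ge\tfrac45t\big(\phi(d_*)-\phi(d_*+2\eta)\big)\gtrsim g(d_*,\eta).
\]
In the same way, $y-k_0\gtrsim g(d_*,\eta)$ if $y^-\ge k_0$. In both cases under consideration, $\eta g(d_*,\eta)\ge\frac12(\eta/\lambda)^2-1$ and $|k_0|\le K\lesssim1/\lambda$. Consequently
\begin{equation}\label{eq:w}
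e^{K\eta}|\Theta|\lesssim w\ \text{ if }y^+\le k_0,\qquad
e^{K\eta}|\Theta|^{-1}\lesssim w\ \text{ if }y^-\ge k_0,\qquad
e^{-c\eta g}\lesssim w\ \text{ on }\Sigma.
\end{equation}

Now $R\subset[y^+,\infty)$ if $\cK\not\subset R$, and $R\subset[\min(y^+,-K),\infty)$ in any case. The same applies to $L$ with the inequalities reversed. So Lemma \ref{lem:T} gives
\[
|P|+|Q|\lesssim\kappa(e^{-c\eta g}+w).
\]
Thus $N$ is admissible and $|N|\lesssim1$. On $\Sigma$ we have $F=I+O(\kappa w)$ from either side. The argument of Section \ref{sec:pf1} also gives
\begin{equation}\label{eq:tail}
|[N]|\lesssim|u_k^*|(e^{-c\eta g}+w)\quad\text{on }\Sigma_k,\ |k|>K.
\end{equation}

\subsection{Comparison with the models}

At the center $s_j$ we use model $j$ with $\alpha=r(s_j)\Theta(s_j)$, so that $|\alpha|\lesssim\kappa$. We put $\varphi_j=\Im\log D(s_j+i\lambda)$.

\begin{lemma}\label{lem:compare}
At almost every point of $\Sigma$ with $|\xi-s_j|\le\rho/2$, and from either side,
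\[
|F(\xi)-F_j(\zeta)|\lesssim\varepsilon w,\qquad
|D(\xi)-e^{i\varphi_j}\delta(\zeta)|\lesssim\varepsilon\big(1+|\zeta|+\big|\log|\zeta|\big|\big).
\]
\end{lemma}

\begin{proof}
Let $F^\cK$ be formed from $L\cap\cK$ and $R\cap\cK$. On $\Sigma_{k_0}^+$ we have $R\subset[-K,\infty)$ from both sides, and $L\subset(-\infty,y^-)$ contains no core site. So deleting the sites outside the core changes $Q$ by $O(\tau e^{K\eta}|\Theta|)$ and $P$ by $O(\tau e^{-c\eta g})$. The situation on $\Sigma_{k_0}^-$ is symmetric. By \eqref{eq:Lip} and \eqref{eq:w}, $|F-F^\cK|\lesssim\tau w$ on $\Sigma$.

The matrix $F^\cK-I$ has at most one nonzero entry. It equals $\Theta a_\cK b_\cK$ in $\Omega_R$ and $-\Theta^{-1}b_\cK^\sharp/a_\cK$ in $\Omega_L$. By Lemma \ref{lem:T}(d) and the maximum principle, the derivatives of $a_\cK$, $b_\cK$ and $b_\cK^\sharp$ are $O\big(e^{K\eta}\sum_{k\in\cK}|k||u_k^*|\big)$. Hence these functions differ from $a(s_j)$, $b(s_j)$ and $\overline{b(s_j)}$ by
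\[
O\big(\omega_0(\lambda)(1+|\zeta|)e^{K\eta}\big).
\]
On $\bbT$ we have $ab=r/(1-|r|^2)$ and $\bar b/a=\bar r$, which match the entries of $F_j$.

By Taylor's theorem, $\theta(\xi)-\theta(s_j)-\vartheta(\zeta)$ is $O(t\lambda^3|\zeta|^3)$ for $j=\pm$ and $O(t\lambda^5|\zeta|^5)$ for $j=0$. In each case this is $O\big((\lambda/\rho)(1+|\zeta|)^5\big)$. We now use \eqref{eq:w} and the inequality $|e^z-e^{z'}|\le|z-z'|\max(|e^z|,|e^{z'}|)$, and absorb powers of $|\zeta|$ into $w$. This proves the first bound.

For the second bound, let $\nu^{\mathrm m}(\sigma)=\nu(s_\pm)\mathbf 1_{\pm\sigma<0}$ if $j=\pm$, and let $\nu^{\mathrm m}=0$ if $j=0$. Then
\[
(\log\delta)'(\zeta)=i\int_\bbR\frac{\nu^{\mathrm m}(\sigma)}{(\sigma-\zeta)^2}\,\dd\sigma,\qquad
\log\delta(i)=-\int_\bbR\frac{\nu^{\mathrm m}(\sigma)}{1+\sigma^2}\,\dd\sigma.
\]
Put $f(\sigma)=\nu_{R(s_j+\sigma)}(s_j+\sigma)-\nu^{\mathrm m}(\sigma)$. By Lemma \ref{lem:T}(a) and (d),
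\[
|f(\sigma)|\lesssim\tau+\omega_0(|\sigma|)\lesssim\omega_0(\lambda+|\sigma|)\qquad\text{for }0<|\sigma|<\rho.
\]
Both densities are $O(\kappa)$ everywhere, and $\frac14\csc^2\frac z2=z^{-2}+O(1)$ on the relevant range. Therefore, in the region $2\Im\zeta\ge|\Re\zeta|$, $|\lambda\zeta|\le\rho/2$,
\[
\Big|\partial_\zeta\log\frac{D(s_j+\lambda\zeta)}{\delta(\zeta)}\Big|
\lesssim\int_0^\infty\frac{\omega_0(\lambda(1+\sigma))}{(\sigma+|\zeta|)^2}\,\dd\sigma+\frac{\kappa\lambda}\rho
\lesssim\varepsilon\Big(1+\frac1{|\zeta|}\Big).
\]
The last step uses $\omega_0(2\lambda)\le2\omega_0(\lambda)$. In the same way, the Poisson formula gives
\[
\big|\log|D(s_j+i\lambda)|-\log\delta(i)\big|
\lesssim\int_0^\infty\frac{\omega_0(\lambda(1+\sigma))}{1+\sigma^2}\,\dd\sigma+\frac{\kappa\lambda}\rho\lesssim\varepsilon.
\]
Integrate from $i$ to $\zeta$, first along the unit circle and then radially. Since $|D|\le1$ and $|\delta|\le1$, the second bound follows.
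\end{proof}

\subsection{Cancelling the jump of the core}

Let $\tilde H_j$ and $\tilde H_{j,1}$ be obtained from $H_j$ and $H_{j,1}$ by the conjugation $Y\mapsto e^{i\varphi_j\sigma_3}Ye^{-i\varphi_j\sigma_3}$. Let $\chi_j$ be a smooth cutoff supported in $|\xi-s_j|<\rho$, equal to $1$ on the \emph{inner disc} $|\xi-s_j|\le\rho/2$, and with $|\nabla\chi_j|\lesssim1/\rho$. Writing $\zeta_j=(\xi-s_j)/\lambda$, define
\[
H=I+\sum_j\Big\{\chi_j\Big(\tilde H_j(\zeta_j)-I-\frac{\tilde H_{j,1}}{\zeta_j}\Big)+\frac\lambda2\tilde H_{j,1}\cot\frac{\xi-s_j}2\Big\}.
\]
The poles at the centers cancel. In the inner disc about $s_j$ we have $H=\tilde H_j+\Delta$, where $\Delta$ is analytic and $|\Delta|\lesssim\kappa\lambda/\rho$. Outside the inner discs, $H=I+O(\kappa\lambda/\rho)$. Since $H$ has no jump across $\bbT$, the product $HN$ is admissible and $|HN|\lesssim1$.

We now list the contributions to $\dbar(HN)$. The reflected contours obey the same bounds.

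\emph{The cutoffs.} By Lemma \ref{lem:model}, these contribute a density $O(\kappa\lambda^2\rho^{-3})$ on discs of radius $\rho$. This is $\kappa\lambda/\rho$ times a measure of size $\lambda$.

\emph{The contours $\Sigma_k$ with $|k|>K$.} By \eqref{eq:tail}, each contributes $|u_k^*|$ times the sum of a measure of size $E_t(n-k)$ and a measure of size $\lambda$.

\emph{The contour $\Sigma$, outside the inner discs.} The jumps of $H$ and $N$ are both $O(\kappa w)$. Since $\eta\gtrsim\rho$ here, we may decrease $c$ and bound them by $O((\kappa\lambda/\rho)w)$. This is again $\kappa\lambda/\rho$ times a measure of size $\lambda$.

\emph{The contour $\Sigma$, in an inner disc.} Label its two sides by the superscripts $1$ and $2$, and put
\[
\cJ=N^1(N^2)^{-1}=D^{\sigma_3}F^1(F^2)^{-1}D^{-\sigma_3}.
\]
Let $\cJ_j$ be the same expression with $D$ and $F$ replaced by $e^{i\varphi_j}\delta$ and $F_j$. Lemma \ref{lem:model} says that $\tilde H_j^1\cJ_j=\tilde H_j^2$. Hence
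\[
H^1N^1-H^2N^2=\big(\tilde H_j^1(\cJ-\cJ_j)+\Delta(\cJ-I)\big)N^2.
\]
Both $F$ and $F_j$ are $I+O(w)$ on $\Sigma$. So Lemma \ref{lem:compare} bounds this jump by $O\big(\varepsilon(1+|\log|\zeta||)w\big)$. The contribution is $\varepsilon$ times a measure of size $\lambda$.

It remains to evaluate $HN$ at the two ends. We have $H(\pm i\infty)=I\mp\frac{i\lambda}2\sum_j\tilde H_{j,1}$, which is invertible because $\lambda$ is small. By \eqref{eq:Ninf},
\begin{align*}
\big[(HN)(-i\infty)^{-1}(HN)(i\infty)\big]_{12}&=\big[H(-i\infty)^{-1}H(i\infty)\big]_{12}\\
&=-i\lambda\sum_je^{2i\varphi_j}[H_{j,1}]_{12}+O(\kappa\lambda^2).
\end{align*}
We apply Proposition \ref{prop:stab} and Lemma \ref{lem:model}, noting that $\Theta(s_0)=i^n$. Up to the error \eqref{eq:goal}, the value $u_n(t)$ equals
\[
\lambda\sum_\pm\beta_\pm\big(r(s_\pm)\big)e^{i\theta(s_\pm)+2i\varphi_\pm}\qquad\text{or}\qquad
i^n\lambda\,e^{2i\varphi_0}q_{\alpha_+}(x),
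\]
in the oscillatory and self-similar cases respectively.

\subsection{The phases}

To finish, we show that $2\varphi_\pm=\Phi_\pm+O(\varepsilon)$ and $\varphi_0=O(\varepsilon)$. By \eqref{eq:N},
\[
2\varphi_j=\int_\bbT\mathsf k_\lambda(s-s_j)\,\nu_{R(s)}(s)\,\dd s,\qquad
\mathsf k_\lambda(\sigma)=\Re\cot\frac{\sigma+i\lambda}2=\frac{\sin\sigma}{\cosh\lambda-\cos\sigma}.
\]
For $|\sigma|\le\pi$ we have $|\mathsf k_\lambda(\sigma)|\lesssim(\lambda+|\sigma|)^{-1}$.

In the oscillatory case, $|y(s)|=2t|\cos d-\cos d_*|\gtrsim t\rho\,|d-d_*|$. Hence
\begin{equation}\label{eq:meas}
\big|\{s\in\bbT:|y(s)|\le|k|\}\big|\lesssim\lambda^2|k|.
\end{equation}
The sets $R(s)$ and $[y(s),\infty)$ differ only in core sites with $|k|\ge|y(s)|$. Therefore
\[
|2\varphi_\pm-\Phi_\pm|\lesssim\lambda^{-1}\sum_{k\in\cK}|u_k^*|\,\lambda^2|k|\le\omega_0(\lambda).
\]

In the self-similar case, $R(s)=\{k>K:k\ge y(s)\}$ for $s\ne s_0$. Let $h_k=\log(a_{[k,\infty)}/a_{[k+1,\infty)})$. By \eqref{eq:rec}, this function is analytic in $\cC_+$ and $|h_k|\lesssim|u_k^*|$. For $k>K$, the set $\{s:y(s)\le k\}$ is an arc $|s-s_0|\le l_k$ that is \emph{symmetric} about $s_0$. Telescoping gives
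\[
2\varphi_0=\frac1\pi\sum_{k>K}\Re\int_{-l_k}^{l_k}\mathsf k_\lambda(\sigma)\,h_k(s_0+\sigma)\,\dd\sigma.
\]
The difference $\mathsf k_\lambda(\sigma)-2/(\sigma+i\lambda)$ is $O\big(1+\lambda/(\lambda^2+\sigma^2)\big)$, so it is bounded in $L^1(-\pi,\pi)$. In the remaining integral we move the path to the upper semicircle of radius $l_k$, on which $|\sigma+i\lambda|\ge l_k$. Each term is thus $O(|u_k^*|)$, and $|\varphi_0|\lesssim\tau$.

This proves \eqref{eq:goal}. In the oscillatory case $\lambda^2/\rho=2t\lambda^4$, so we obtain \eqref{eq:main2}. In the self-similar case the sum in \eqref{eq:goal} is at most $\lambda\tau$, so we obtain \eqref{eq:main3}. The proof of Theorem \ref{thm:main} is complete.

\section{Consequences and optimality}\label{sec:conseq}

We will use that $E_t(n)\le t^{-1/3}(1+|x|)^{-1/4}$. For any interval $\mathcal Q$ of length $l\ge1$, this implies
\begin{equation}\label{eq:El2}
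\sum_{n\in\mathcal Q}E_t(n)^2\lesssim(l/t)^{1/2}.
\end{equation}
Combining this with the exponential decay for $x\ge0$ gives $\|E_t\|_{\ell^2}\lesssim1$.

\subsection{Summable data}

\begin{proof}[Proof of Corollary \ref{cor:l1}]
The first claim is immediate from \eqref{eq:main1}. For $|x|>X\ge1$, the same estimate gives
\[
t^{1/3}|u_n(t)|\lesssim X^{-1/4}+\sum_{|k|>t^{1/3}}|u_k^*|.
\]
Moreover, $q_{\alpha_\pm}$ tends to $0$ at both ends of $\bbR$. We use \eqref{eq:main3} for $|x|\le X$, and let first $t\to\infty$ and then $X\to\infty$. This proves the second claim.

For the last claim, fix $0<\epsilon<1$. On $|n|\le(2-\epsilon)t$ we have $\lambda\sim_\epsilon t^{-1/2}$. By Young's inequality, the right side of \eqref{eq:main2} tends to $0$ in $\ell^2$ on this set. On the complement we use \eqref{eq:main1}, \eqref{eq:El2} and $|U_n|\lesssim E_t(n)$. They show that the $\ell^2$ norms of $u$ and $U$ there are
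\[
O\Big(\epsilon^{1/4}+t^{-1/6}+\sum_{|k|>\epsilon t}|u_k^*|\Big).
\]
Now let $t\to\infty$ and then $\epsilon\to0$.
\end{proof}

\subsection{Weighted data}

\begin{proof}[Proof of Corollary \ref{cor:weight}]
By Cauchy-Schwarz and $\frac12<\gamma<\frac32$, we have $\kappa\lesssim B$ and
\begin{equation}\label{eq:om}
\omega(\lambda)+\sum_k|u_k^*|\log(1+\lambda|k|)\lesssim B\lambda^{\gamma-1/2}\qquad(0<\lambda\le1).
\end{equation}
Together with \eqref{eq:main3}, this proves the third bound.

Let $|x|\ge1$ and $l=t^{1/3}|x|$. Splitting dyadically in $k$ and using \eqref{eq:El2}, we get
\[
\sum_{|k|\ge l/2}|u_k^*|E_t(n-k)\lesssim Bt^{-1/4}l^{1/4-\gamma}=Bt^{-\frac16-\frac\gamma3}|x|^{\frac14-\gamma}.
\]
For $|k|<l/2$, we have $E_t(n-k)\le t^{-1/3}e^{-x/2}$ if $x\ge1$, and $E_t(n-k)\lesssim\lambda$ if $x\le-1$. The first bound now follows from \eqref{eq:main1}. The second follows from \eqref{eq:main2}, since
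\[
\lambda^{\gamma+\frac12}\sim t^{-\frac16-\frac\gamma3}|x|^{-\frac18-\frac\gamma4},\qquad
t\lambda^4\sim t^{-1/3}|x|^{-1},\qquad\tfrac14-\gamma\le-\tfrac18-\tfrac\gamma4.
\]

It remains to simplify the phase. We have $y(s)<0$ exactly on the arc $(s_-,s_+)$. So $\nu_{[y(s),\infty)}(s)$ differs from $\nu(s)\mathbf 1_{(s_-,s_+)}(s)$ by $O\big(\sum_{|k|\ge|y(s)|}|u_k^*|\big)$. By \eqref{eq:meas}, making this replacement in \eqref{eq:Phi} costs $O\big(\sum_k|u_k^*|\log(1+\lambda|k|)\big)$. Next,
\[
\int_{s_-}^{s_+}\mathsf k_\lambda(s-s_\pm)\,\dd s=\mp\log\Big(1+\frac{2\rho^2}{\cosh\lambda-1}\Big)=\mp\log(8t\rho^3)+O(\lambda^2/\rho^2).
\]
Finally, for $|\sigma|\le\pi$,
\[
\Big|\mathsf k_\lambda(\sigma)-\cot\frac\sigma2\Big|\lesssim\frac{\lambda^2}{|\sigma|(\lambda^2+\sigma^2)},\qquad
|\nu(s_\pm+\sigma)-\nu(s_\pm)|\lesssim\omega_0(|\sigma|).
\]
The integral of the product of these two bounds is again $O\big(\sum_k|u_k^*|\log(1+\lambda|k|)\big)$. By \eqref{eq:om}, $\Phi_\pm$ differs from \eqref{eq:ZM} by $O(B\lambda^{\gamma-1/2}+\lambda^2/\rho^2)$. Since $|\beta_\pm|\lesssim\kappa$ and $\lambda\lesssim\rho$, the resulting change in $U_n$ is $O\big(B(\lambda^{\gamma+1/2}+t\lambda^4)\big)$.
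\end{proof}

\begin{rmk}\label{rmk:sharp}
The exponent $\frac16+\frac\gamma3$ in the self-similar region cannot be increased. Suppose that the error were $O(Bt^{-\beta})$ uniformly for small data. Linearizing at $u^*=0$ and taking $n=2t\in\bbZ$, we would get
\[
\sum_k\langle k\rangle^{-2\gamma}\big|J_{2t-k}(2t)-t^{-1/3}\Ai(0)\big|^2\lesssim t^{-2\beta}.
\]
For $t^{1/3}\le-k\le2t^{1/3}$ we have $t^{1/3}J_{2t-k}(2t)=\Ai(|k|t^{-1/3})+o(1)$, which stays away from $\Ai(0)$. These terms alone contribute at least $ct^{-1/3-2\gamma/3}$.
\end{rmk}

\subsection{Larger spaces of data}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\mathcal F_m$ be the set of data for which $\sup_{t\ge1}t^{1/3}\|u(t)\|_{\ell^\infty}\le m$. By continuity of the flow, it is relatively closed in the open set $\{u^*\in\cX:\|u^*\|_{\ell^\infty}<1\}$. It suffices to show that $\mathcal F_m$ contains no ball. Suppose that it contains a ball, centered without loss of generality at a finitely supported sequence $v$.

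Restricting a sequence to a subset of $\bbZ$ does not increase its norm in $\cX$, since the restriction is an average of two changes of sign. As $\cX\not\subset\ell^1$, the ratio $\|v'\|_{\ell^1}/\|v'\|_\cX$ is unbounded on finitely supported sequences. It remains unbounded if we require $v'$ to be supported entirely to one side of the support of $v$. So the ball contains such data $v+v'$ with $\|v'\|_{\ell^1}$ arbitrarily large. We may also arrange that $v'_k=i^k|v'_k|$.

At $s=-\pi/2$, the factors coming from $v'$ equal $\exp(\artanh|v'_k|\,\sigma_1)$. Their product has norm at least $\exp\|v'\|_{\ell^1}$. Since $v$ is fixed, the norm of $T(-\pi/2)$ can be made arbitrarily large, and so $|\alpha_+|$ can be made arbitrarily close to $1$.

For each of these data, letting $t\to\infty$ in \eqref{eq:main3} gives $\sup_\bbR|q_{\alpha_+}|\le m$. Letting $|\alpha_+|\to1$ then gives $\sup_\bbR|q_1|\le m$. This contradicts $q_1(x)\sim\sqrt{-x/2}$.
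\end{proof}

\subsection{The continuum limit}

The limit from \eqref{eq:AL} to NLS has been established for rough data in \cite{KOVW}. We only need the elementary smooth case.

\begin{proof}[Proof of Corollary \ref{cor:NLS}]
The NLS flow is continuous on $L^2$ \cite{Ts} and reversible in time. So we may assume that $\psi_0\in C_c^\infty$ and consider a time $t_0>0$. For small $h>0$, put $\tilde v_n(t)=h\psi(h^2t,hn)$. Let $u$ solve \eqref{eq:AL} with $u^*=\tilde v(0)$, and let $v=e^{-2it}u$.

For $t\le t_0/h^2$, Taylor expansion shows that $\tilde v$ satisfies the equation for $v$ up to an error $O(h^{9/2})$ in $\ell^2$. As long as $\|v-\tilde v\|_{\ell^2}\le h$, it follows that
\[
\partial_t\|v-\tilde v\|_{\ell^2}\le C_\psi\big(h^2\|v-\tilde v\|_{\ell^2}+h^{9/2}\big).
\]
By Gr\"onwall's inequality, $\|v-\tilde v\|_{\ell^2}=O(h^{5/2})$ at $t=t_0/h^2$.

As $h\to0$, both $\|u^*\|_{\ell^1}$ and $\sum_k\artanh|u_k^*|$ tend to $\|\psi_0\|_{L^1}$. Choose $n=n(h)$ with $hn\to y\in\bbR$. On the support of $u^*$ we have $|n-k|=O(1/h)$, and so $E_t(n-k)\lesssim t^{-1/2}=ht_0^{-1/2}$. Apply \eqref{eq:main1} with $A=\|\psi_0\|_{L^1}+1$, divide by $h$, and let $h\to0$. This gives $|\psi(t_0,y)|\lesssim t_0^{-1/2}\|\psi_0\|_{L^1}$.
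\end{proof}

\end{document}
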